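\documentclass[11pt]{article}

\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{discussion}{\par\medskip{\noindent \bf Discussion:}}{\par}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\LP}{\textup{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calf}{\mathcal{F}}

\begin{document}

\title{Tight Bounds for Maximizing Social Influence by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Influence maximization asks for $k$ seed nodes whose cascade through a network is as large as possible in expectation. In the independent cascade model, Borgs, Brautbar, Chayes and Lucier obtained a $(1-\frac1e-\eps)$-approximation in time $O((m+n)k\eps^{-2}\log n)$. Seddighin and Zhang recently removed the factor $k$; Zhang's algorithm takes expected time $O((m+n)\eps^{-3}\log(en/k))$.

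We give an algorithm with worst-case runtime $O((m+n)\eps^{-2}\log(en/k))$, for all $k$ and $\eps$. Its approximation factor is $1-(1-\frac1k)^k-\eps$, even against the fractional relaxation of the problem. The main step shows that reverse searches can be cut short with no loss at all in the guarantee of the greedy algorithm.

We also prove lower bounds for algorithms that use the edge probabilities only by sampling edges. For the guarantee above, our bound is optimal up to an absolute constant, simultaneously in $m$, $n$, $k$ and $\eps$, when $n\le m\le \eps^2n^2$ and $n/k\ge \mathrm{poly}(1/\eps)$. Against the integral optimum, every constant approximation factor requires $\Omega((m+n)\log(n/k))$ samples, so no such algorithm runs in linear time.
\end{abstract}

\section{Introduction}

A product, a rumor or an infection that starts with a few people can reach a large part of a social network. How far it travels depends on where it starts. The influence maximization problem asks for the $k$ starting points that reach the most people in expectation \cite{DR01,KKT03}. Its approximability is well understood: the greedy algorithm achieves a factor arbitrarily close to $1-\frac1e$, and any larger constant is NP-hard to achieve \cite{KKT03,Feige98}. Since the networks of interest are very large, the remaining question is how quickly this factor can be reached.

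For a network with $n$ nodes and $m$ edges, Borgs, Brautbar, Chayes and Lucier \cite{BBCL} gave a $(1-\frac1e-\eps)$-approximation in time $O((m+n)k\eps^{-2}\log n)$, together with a linear lower bound. The factor $k$ stood until this year, when Seddighin \cite{Seddighin26} and Zhang \cite{Zhang26} independently removed it. Seddighin's runtime is $\tilde O_\eps(m+n)$. Zhang's expected runtime, for failure probability $\delta$, is
\[
O\Big((m+n)\,\eps^{-3}\Big(\log\frac{en}{k}+\frac1k\log\frac1\delta\Big)\Big),
\]
which trades the factor $k$ for a factor $1/\eps$. In this paper we show that neither factor is needed. We also show that the bound which remains is the true cost of solving the problem by simulation, in a sense made precise below.

\paragraph{The Model: Independent Cascades}
We work in the independent cascade (IC) model \cite{KKT03}. Every edge $e$ of a directed graph $\calg$ is live with its own probability $p_e$, independently of the others. The influence $\sigma(S)$ of a set $S$ is the expected number of nodes reachable from $S$ along live edges, and $\OPT$ is the largest influence of $k$ nodes. We also use the standard fractional relaxation of the problem, defined in Section~\ref{sec.prelim}, whose value is $\LP\ge\OPT$. With exact influence values, the greedy algorithm achieves $\alpha_k\cdot\LP$, where
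\[
\alpha_k=1-(1-1/k)^k>1-1/e .
\]

\paragraph{Our Result: Truncation Without Loss}
Our main result (Theorem~\ref{thm.main}) is an algorithm that, with probability $1-\delta$, finds $k$ nodes of influence at least $(\alpha_k-\eps)\LP\ge(1-\frac1e-\eps)\OPT$. Its worst-case runtime is
\begin{equation}\label{eq.time}
O\Big((m+n)\,\eps^{-2}\Big(\log\frac{en}{k}+\frac1k\log\frac1\delta\Big)\Big).
\end{equation}

We start from the method of \cite{BBCL}. It searches backward from random nodes along live edges, treats the set found by each search as a hyperedge, and greedily picks $k$ nodes that cover many hyperedges. The time goes into the long searches. One can stop a search after about $(m+n)/(\eps k)$ steps, because $\eps k$ random seeds are then likely to hit it \cite{Zhang26,BEM17}. Giving up those seeds costs $O(\eps)$ in the approximation factor, and this is the source of the third power of $1/\eps$.

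Our algorithm gives up no seeds. It advances all of its searches together, stops them when the total work reaches a budget, and runs the ordinary greedy algorithm on whatever has been found. Suppose the searches are stopped after $(m+n)/j$ steps each. We show that the greedy algorithm then progresses as though it were competing against $k+j$ seeds instead of $k$. On the other hand, an exhausted budget means that the hypergraph is dense, so the first greedy choices are much better than the usual analysis assumes. This head start is also proportional to $j$. It cancels the loss completely, whatever $j$ turns out to be (Lemma~\ref{lem.truncation}).

\paragraph{Matching Lower Bounds}
The lower bound of \cite{BBCL} leaves room for an algorithm with runtime $O_\eps(m+n)$. We rule this out for \emph{sampling algorithms}, which know the nodes and edges of the graph but use a probability $p_e$ only by flipping a coin of that bias. Our algorithm is of this kind, as are those of \cite{BBCL,TIM,IMM,Zhang26}. We prove three bounds on the number of coin flips.
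\begin{itemize}
\item Reaching $(\alpha_k-\eps)\LP$ takes $\Omega((m+n)\eps^{-2}\log(n/k))$ flips, for $n\le m\le\eps^2n^2$ and $n/k\ge\mathrm{poly}(1/\eps)$. For constant $\delta$ this matches \eqref{eq.time} in every parameter (Theorem~\ref{thm.lb.lp}).
\item Reaching $\beta\cdot\OPT$, for any constant $\beta>0$, takes $\Omega((m+n)\log(n/k))$ flips (Theorem~\ref{thm.lb.opt}(a)).
\item Reaching $(1-\frac1e-\eps)\OPT$ in polynomial time takes $\Omega((m+n)\eps^{-1}\log n)$ flips, unless $\text{NP}=\text{RP}$ (Theorem~\ref{thm.lb.opt}(b)).
\end{itemize}
The first two bounds are unconditional, and they allow adaptive sampling and unlimited computation. We do not determine the optimal power of $1/\eps$ for the weaker guarantee $(1-\frac1e-\eps)\OPT$; our results place it between $1$ and $2$.

\subsection{Related Work}

Domingos and Richardson \cite{DR01} posed the problem of choosing seeds. Kempe, Kleinberg and Tardos \cite{KKT03} cast it as submodular maximization. The greedy guarantee goes back to \cite{CFN77,NWF78}. The fractional relaxation is the usual one for maximum coverage \cite{AS04}, and it was applied to influence by Karimi et al.\ \cite{KLHK17}.

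Reverse sampling is due to Borgs et al.\ \cite{BBCL}. Tang et al.\ \cite{TIM,IMM} made it practical by first estimating the number of samples needed, and our first phase is a doubling search in their style. Guo et al.\ \cite{GWWC20} sped up the sampling of edges, and stopped each search when it meets a seed already chosen. These runtime bounds all grow linearly with $k$. A bound of Lakshmanan is independent of $k$ but requires $k\eps<1$; see the account in \cite{Zhang26}.

The works closest to ours are \cite{Seddighin26,Zhang26}, and both use capped searches. Seddighin runs the greedy algorithm in phases and resamples the residual problem in each. He also shows that the algorithm of \cite{BBCL} fails if its budget is simply reduced to $\tilde O(m+n)$. Zhang reserves $O(\eps k)$ random seeds and stops a search when it meets one. Our node costs, and the cap $(m+n)/k$ in our first phase, both appear in his paper. Earlier, Bateni, Esfandiari and Mirrokni \cite{BEM17} capped degrees at $n\log(1/\eps)/(\eps k)$ to obtain a sketch of size $\tilde O(n\eps^{-3})$ for maximum coverage. What is new in our algorithm is that the cap is set by the total work, and that it costs nothing in the approximation factor.

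Sadeh, Cohen and Kaplan \cite{SCK20} and Spaeh et al.\ \cite{SHEN26} give upper bounds on the number of full simulations in terms of the number of diffusion steps. Eckles et al.\ \cite{EEMR} study the queries needed when the network itself is unknown. In our lower bounds the edges are known, and the cost still exceeds the size of the network.

\section{Model and Preliminaries}\label{sec.prelim}

\paragraph{The Independent Cascade Model}
The input is a directed graph $\calg$ with node set $V$, $n$ nodes and $m$ edges, and a probability $p_e$ for each edge. We write $g\sim\calg$ for the random graph of live edges, and $g^T$ for $g$ with its edges reversed. The set of nodes reachable from $S$ in $g$, including $S$, is $C_g(S)$. The influence of $S$ is $\sigma(S)=\E_{g\sim\calg}|C_g(S)|$. The graph is given by adjacency lists. An arithmetic operation, a uniform choice of a node, and a coin flip for an edge each take unit time.

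\paragraph{Notation}
A \emph{reverse-reachable set} is the random set $C=C_{g^T}(u)$, where $g\sim\calg$ and $u$ is an independent uniform node. For $x\in\mathbb{R}^V$ and $Z\subseteq V$ we write $x(Z)=\sum_{v\in Z}x_v$. The indicator vector of $S$ is $\one_S$. Logarithms are natural.

\paragraph{The Influence Maximization Problem}
Given $1\le k\le n$, let $\OPT=\max_{|S|\le k}\sigma(S)$. Call $x\in\mathbb{R}^V_{\ge0}$ \emph{feasible} if $x(V)\le k$, and define
\[
\bar\sigma(x)=\sum_{u\in V}\E_{g\sim\calg}\min\{1,x(C_{g^T}(u))\}=n\cdot\E\min\{1,x(C)\},
\qquad
\LP=\max_{x\text{ feasible}}\bar\sigma(x).
\]
A set $S$ reaches $u$ in $g$ exactly when it meets $C_{g^T}(u)$. Hence $\bar\sigma(\one_S)=\sigma(S)$, which is the basic identity of \cite{BBCL}. In particular $k\le\OPT\le\LP\le n$. For $k=1$ the function $\bar\sigma$ is linear on feasible vectors, so $\LP=\OPT$.

\paragraph{A Capped Simulation Primitive}
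Give each node the \emph{cost} $w_v=1+\deg^{\mathrm{in}}(v)$, and let $M=w(V)=m+n$. A \emph{search with cap} $t\ge1$ maintains a set $Z$ of discovered nodes, which starts as a single uniform node. To \emph{expand} $v\in Z$, it flips the coins of the edges into $v$ and adds the tails of the live ones to $Z$. It expands nodes in order of discovery, for as long as $w(Z)\le t$ and an unexpanded node remains.

Without the cap, the search would end with a reverse-reachable set $C\supseteq Z$. We use $C$ in the analysis only. If the search ends with $w(Z)>t$ we call it \emph{truncated}; otherwise $Z=C$. Its \emph{load} is
\[
\min\{w(Z),t\}=\min\{w(C),t\}\ \ge 1 .
\]
The expanded nodes have total cost at most the load. So the runtime of the search and $|Z|$ are both at most a constant times the load. A truncated search can later be continued with a larger cap. Different searches use independent randomness.

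\section{A Faster Approximation Algorithm for Influence Maximization}\label{sec.alg}

Algorithm~\ref{alg.main} has three parts. CountSamples finds the number of searches needed, up to a constant factor. BuildHypergraph starts that many searches and doubles their common cap until they all finish or their total load reaches a budget. The discovered sets, with multiplicity, form the edges of a hypergraph $\calh$. BuildSeedSet is the greedy algorithm, as in \cite{BBCL}. It treats truncated hyperedges like any others.

\begin{algorithm}[ht]
\caption{Maximize Influence with Truncated Searches}\label{alg.main}
\begin{algorithmic}[1]
\REQUIRE Graph $\calg$, seed size $k$, parameters $\eps,\delta\in(0,\frac12)$.
\STATE $\Lambda\leftarrow\lceil k\log(en/k)+\log(8/\delta)\rceil$, \quad $R_0\leftarrow64\Lambda M/k$, \quad $\tau\leftarrow\lceil96\eps^{-2}\rceil$
\STATE $N_0\leftarrow$ CountSamples$(\Lambda,R_0)$
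\STATE $\calh\leftarrow$ BuildHypergraph$(\tau N_0,\tau R_0)$
\RETURN BuildSeedSet$(\calh,k)$
\end{algorithmic}
\vspace{2mm}
\textbf{CountSamples$(\Lambda,R_0)$:}
\begin{algorithmic}[1]
\FOR{$N=\Lambda,2\Lambda,4\Lambda,\dotsc$}
\STATE Run $N$ new searches with cap $M/k$, obtaining a hypergraph $\calh$. As soon as the total load over all rounds exceeds $R_0$, abort the algorithm and output any $k$ nodes.
\STATE \textbf{if} BuildSeedSet$(\calh,k)$ covers at least $\Lambda$ hyperedges \textbf{then return} $N$
\ENDFOR
\end{algorithmic}
\vspace{2mm}
\textbf{BuildHypergraph$(N,R)$:}
\begin{algorithmic}[1]
\STATE Start $N$ new searches.
\FOR{$t=1,2,4,\dotsc$}
\STATE Continue every unfinished search with cap $t$.
\STATE \textbf{if} no search is truncated, or the total load is at least $R$, \textbf{then return} the discovered sets
\ENDFOR
\end{algorithmic}
\vspace{2mm}
\textbf{BuildSeedSet$(\calh,k)$:}
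\begin{algorithmic}[1]
\FOR{$i=1,\dotsc,k$}
\STATE Let $v_i$ be an unchosen node lying in the most hyperedges that avoid $v_1,\dotsc,v_{i-1}$.
\ENDFOR
\RETURN $\{v_1,\dotsc,v_k\}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.main}
For all $1\le k\le n$ and $\eps,\delta\in(0,\frac12)$, with probability at least $1-\delta$, Algorithm~\ref{alg.main} returns a set $S$ of $k$ nodes with
\[
\sigma(S)\ge(\alpha_k-\eps)\LP\ge(1-\tfrac1e-\eps)\OPT .
\]
On every execution, its runtime is $O\big((m+n)\eps^{-2}(\log\frac{en}{k}+\frac1k\log\frac1\delta)\big)$.
\end{theorem}

The main part of the proof is deterministic. Fix the outcomes of $N$ searches with a common cap $t$. Let $Z_1,\dotsc,Z_N$ be the discovered sets, $C_1,\dotsc,C_N$ the full sets, and $W$ the total load. Put $j=M/t$ and
\[
H(x)=\sum_{\ell=1}^N\min\{1,x(C_\ell)\}.
\]
Run BuildSeedSet on $Z_1,\dotsc,Z_N$, and let $h_i$ be the number of these sets covered by its first $i$ choices. Thus $h_i$ refers to the sets that the algorithm sees, while $H$ refers to the full sets. We bound each greedy gain in two ways.

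\begin{claim}\label{claim.gain}
For $0\le i<k$ and every feasible $x$,
\begin{align}
h_{i+1}-h_i&\ge \frac WM-\frac{h_i}{j},\label{eq.dense}\\
h_{i+1}-h_i&\ge \frac{H(x)-h_i}{k+j}.\label{eq.slow}
\end{align}
If no search is truncated, then \eqref{eq.slow} holds with $k$ in place of $k+j$.
\end{claim}

\begin{proof}
Let $\Delta=h_{i+1}-h_i$, and let $U$ index the sets $Z_\ell$ that are uncovered after $i$ choices. Every node lies in at most $\Delta$ of these sets, so
\[
\sum_{\ell\in U}w(Z_\ell)\le M\Delta
\qquad\text{and}\qquad
\sum_{\ell\in U}x(Z_\ell)\le k\Delta .
\]
The covered searches have total load at most $th_i$. The first sum is therefore at least $W-th_i$, which gives \eqref{eq.dense}.

Each truncated search in $U$ adds more than $t$ to the first sum. So there are at most $j\Delta$ of them, and they contribute at most $j\Delta$ to $H(x)$. The other searches in $U$ have $C_\ell=Z_\ell$, so they contribute at most $k\Delta$. The covered searches contribute at most $h_i$. Adding these bounds proves the remaining assertions.
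\end{proof}

By itself, \eqref{eq.slow} gives a factor of only about $1-e^{-k/(k+j)}$. The next lemma shows that \eqref{eq.dense} makes up the whole difference.

\begin{lemma}\label{lem.truncation}
Let $x$ be feasible and let $0\le a\le H(x)$. If no search is truncated, or if $W\ge4aM/k$, then $h_k\ge\alpha_k a$.
\end{lemma}

\begin{proof}
If no search is truncated, Claim~\ref{claim.gain} gives $a-h_{i+1}\le(1-\frac1k)(a-h_i)$, and the result follows. Otherwise $t<M$, so $j>1$.

Let $s$ be the least index with $h_s\ge2aj/k$, or $s=k$ if there is none. For $i<s$, inequality \eqref{eq.dense} gives $h_{i+1}-h_i\ge 4a/k-2a/k$. Hence $h_s\ge2as/k$, and we are done if $s=k$. If $s<k$, averaging the two bounds on $h_s$ gives $h_s\ge(s+j)a/k$. We may therefore assume $s+j<k$. Applying \eqref{eq.slow} to the remaining steps,
\begin{equation}\label{eq.residual}
a-h_k\le a\Big(1-\frac{s+j}{k}\Big)\Big(1-\frac1{k+j}\Big)^{k-s}.
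\end{equation}
By Bernoulli's inequality, used twice,
\[
1-\frac{s+j}{k}\le\Big(1-\frac sk\Big)\Big(1-\frac jk\Big)\le\Big(1-\frac1k\Big)^s\Big(1-\frac j{k^2}\Big)^{k-s}.
\]
Since $j\ge1$, we also have
\[
\Big(1-\frac j{k^2}\Big)\Big(1-\frac1{k+j}\Big)\le\Big(1-\frac j{k(k+j-1)}\Big)\Big(1-\frac1{k+j}\Big)=1-\frac1k .
\]
Substituting into \eqref{eq.residual} gives $a-h_k\le a(1-\frac1k)^k$.
\end{proof}

We next check that CountSamples finds the right scale. Write $\pi=\LP/n$, and let $x^*$ be a feasible vector attaining $\LP$. For fixed $N$ and feasible $x$, the value $H(x)$ is a sum of $N$ independent variables in $[0,1]$, with $\E H(x)=N\bar\sigma(x)/n\le N\pi$. Note also that $\binom nk e^{-\Lambda}\le\delta/8$.

\begin{lemma}\label{lem.count}
With probability at least $1-\delta/2$, CountSamples does not abort and returns $N_0$ with $\Lambda/8<N_0\pi<16\Lambda$.
\end{lemma}

\begin{proof}
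Imagine that the searches for all rounds are drawn in advance. We bound the probabilities of stopping too early, stopping too late, and aborting.

To stop in a round with $N\pi\le\Lambda/8$, some set $S$ of $k$ nodes must have $H(\one_S)\ge\Lambda$. By Lemma~\ref{lem.chernoff}(3), this has probability at most $\binom nk(eN\pi/\Lambda)^\Lambda$. The sum over all such rounds is at most $2\binom nk(e/8)^\Lambda\le2\binom nke^{-\Lambda}\le\delta/4$.

Let $N^*$ be the first value of $N$ with $N\pi\ge8\Lambda$. Since $\pi\le1$, we have $N^*\pi<16\Lambda$. By Lemma~\ref{lem.chernoff}(2), in this round $H(x^*)\ge4\Lambda$ except with probability $e^{-\Lambda}\le\delta/8$. Here $j=k$, so \eqref{eq.slow} gives $h_k\ge(1-e^{-1/2})4\Lambda>\Lambda$, which meets the stopping condition.

Finally, the vector $x=kw/M$ is feasible, and a search with cap $M/k$ has load $\frac Mk\min\{1,x(C)\}$. The rounds up to $N^*$ contain fewer than $2N^*$ searches. In units of $M/k$, their total load is thus a sum of independent variables in $[0,1]$ with mean at most $32\Lambda$. By Lemma~\ref{lem.chernoff}(1), it exceeds $64\Lambda$ with probability at most $e^{-32\Lambda/3}\le\delta/8$.
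\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
Condition on a value of $N_0$ as in Lemma~\ref{lem.count}. Let $N=\tau N_0$, $R=\tau R_0$ and $\mu=N\pi$. Then
\[
\mu\ge12\eps^{-2}\Lambda\qquad\text{and}\qquad R=64\tau\Lambda M/k\ge4\mu M/k .
\]
Consider the function $H$ for the searches of BuildHypergraph. It depends only on the full sets, so the adaptive choice of cap does not affect its distribution. By Lemma~\ref{lem.chernoff}, each of the inequalities
\[
H(x^*)\ge(1-\eps/2)\mu,\qquad\quad H(\one_S)\le N\sigma(S)/n+\eps\mu/2\quad(|S|=k)
\]
fails with probability at most $e^{-\eps^2\mu/12}\le e^{-\Lambda}$. So they all hold except with probability $\delta/4$. Suppose they do. When BuildHypergraph returns, either no search is truncated or $W\ge R$. In both cases Lemma~\ref{lem.truncation} applies with $a=(1-\eps/2)\mu$. The output $S$ has $H(\one_S)\ge h_k$, and therefore
\[
N\sigma(S)/n\ge\alpha_k(1-\eps/2)\mu-\eps\mu/2\ge(\alpha_k-\eps)\mu .
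\]
This says that $\sigma(S)\ge(\alpha_k-\eps)\LP$. The total failure probability is less than $\delta$.

We now show that every execution takes time $O(R)$, which is the claimed bound. Arrays indexed by nodes are allocated once, and the entries used are cleared after each use. BuildSeedSet keeps the nodes that occur in $\calh$ in buckets by current degree. Each hyperedge is removed at most once, and the maximum degree never increases. As there are at least $k$ hyperedges, its runtime is linear in their total size, and hence in their total load. The abort rule then bounds the runtime of CountSamples by $O(R_0)$. It also ensures $N_0\le R_0$, because each search has load at least $1$.

In BuildHypergraph, the total load is $N\le R$ when $t=1$, and it at most doubles in each round. So the final load is at most $2R$. A search takes part in a round with $t\ge2$ only if $w(C)>t/2$. If already $w(Z)>t$, there is nothing to do. Otherwise $|Z|\le t$, and we can mark $Z$ in the shared array, continue the search, and clear the marks in time $O(t)$. Summing over rounds, the time spent on each search is at most a constant times its final load.
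\end{proofof}

\subsection{Triggering Models and Faster Edge Sampling}

In a \emph{triggering model} \cite{KKT03}, each node independently draws its set of live incoming edges from an arbitrary distribution. As in \cite{Zhang26}, we can charge each node for the time that this draw takes.

\begin{theorem}\label{thm.trigger}
Suppose we are given numbers $w_v\ge1$ such that the live edges into $v$ can be drawn and listed in expected time $O(w_v)$. With these costs, Algorithm~\ref{alg.main} has the approximation guarantee of Theorem~\ref{thm.main}. Its expected runtime is \eqref{eq.time} with $\sum_vw_v$ in place of $m+n$.
\end{theorem}

\begin{proof}
The proof of the approximation guarantee is unchanged. In every execution the expansions have total cost $O(R)$. The decision to expand a node is made before its edges are drawn, so the expansions take expected time $O(R)$. All other work is $O(R)$ plus a term linear in the number of edges listed.
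\end{proof}

In the linear threshold model a node has at most one live incoming edge \cite{KKT03}. After linear preprocessing, the alias method allows $w_v=1$. For constant $\delta$ the expected runtime is then $O(m+n\eps^{-2}\log(en/k))$. In the IC model with known probabilities, linear preprocessing on a real RAM allows $w_v=1+\sum_up_{(u,v)}$ \cite{BP17}, as used in \cite{GWWC20}. This gives expected runtime $O(m+(n+\sum_ep_e)\eps^{-2}\log(en/k))$.

\section{Lower Bounds for Sampling Algorithms}\label{sec.lb}

A \emph{sampling algorithm} is given $k$ and the nodes and edges of $\calg$, but not the probabilities. It may repeatedly and adaptively name an edge $e$ and receive a \emph{sample}, an independent bit with mean $p_e$. It returns at most $k$ nodes. We count its samples in the worst case, and its computation is unrestricted unless we say otherwise. Our first theorem shows that Theorem~\ref{thm.main} is optimal for such algorithms.

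\begin{theorem}\label{thm.lb.lp}
There are absolute constants $c_1,c_2>0$ with the following property. Let $0<\eps\le\frac1{50}$, $n/k\ge c_1\eps^{-8}$ and $m\ge n$. Suppose that a sampling algorithm, on every graph with $n$ nodes and at most $m$ edges, returns $S$ with $\sigma(S)\ge(\alpha_k-\eps)\LP$ with probability at least $\frac12$. Then it takes at least
\[
c_2\min\{m,\eps^2n^2\}\cdot\eps^{-2}\log(n/k)
\]
samples.
\end{theorem}

For $k\ge1/\eps$ we have $\alpha_k\le1-\frac1e+\eps$. After rescaling $\eps$, the bound therefore also holds for the guarantee $(1-\frac1e-\eps)\LP$. Our second theorem concerns the integral optimum.

\begin{theorem}\label{thm.lb.opt}
\textup{(a)} For each $\beta\in(0,1]$ there are $c_1,c_2>0$ such that the following holds for $n/k\ge c_1$ and $n\le m\le n^2$. A sampling algorithm that achieves $\beta\cdot\OPT$ with probability at least $\frac12$, on every graph with $n$ nodes and at most $m$ edges, takes at least $c_2\,m\log(n/k)$ samples.

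\textup{(b)} There is an absolute constant $c_3>0$ such that the following holds for each fixed rational $\eps\in(0,\frac1{100}]$, unless $\textup{NP}=\textup{RP}$. No polynomial-time sampling algorithm achieves $(1-\frac1e-\eps)\OPT$ with probability at least $\frac12$, on all graphs and for all $k$, using at most $c_3(m+n)\eps^{-1}\log n$ samples.
\end{theorem}

The difficulty in proving such bounds is adaptivity. If each potential seed had its own uncertain edges, an algorithm could discard most seeds after a few samples and concentrate on the rest. In our instances, many potential seeds share the same few groups of uncertain edges.

\subsection{The Hard Instances}

Write $\nu=n/k$. The construction has integer parameters $D,q\ge1$ and real parameters $\kappa>0$ and $\zeta\in(0,1)$. Put $T=kD$. It also takes a family $\cala$ of subsets of $[T]\times[q]$, with repetitions allowed, and a secret $\theta\in[q]^T$. Define
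\[
G=\Big\lceil\frac{2q\kappa}{\zeta}\Big\rceil,\quad
F=\Big\lfloor\frac{\nu}{16G}\Big\rfloor,\quad
r=\Big\lfloor\frac{\zeta\min\{1,\kappa\}F}{qD}\Big\rfloor,\quad
d=\min\Big\{kGF,\Big\lfloor\frac m{2qTr}\Big\rfloor\Big\},\quad
p=\frac\kappa{Drd},
\]
and let $\Phi=k\kappa F$. We will always have
\begin{equation}\label{eq.valid}
r\ge1,\qquad D\ge2\kappa/\zeta,\qquad\sum_{A\in\cala}(1+|A|)\le n/8 .
\end{equation}
The graph consists of the following parts. All edges other than hidden edges have probability $1$, and a cycle on one node is just that node.
\begin{itemize}
\item There are $kG$ \emph{targets}, each a directed cycle on $F$ nodes.
\item Each $b\in[T]\times[q]$ has a \emph{block}, a directed cycle on $r$ nodes. The $T$ blocks $(i,\theta_i)$ are \emph{planted}.
\item Each $A\in\cala$ has a \emph{candidate} node, with an edge into each block $b\in A$.
\item Each block node has $d$ \emph{hidden edges} to distinct target nodes. They have probability $p$ if the block is planted, and $0$ otherwise. To place them, arrange the target nodes in a cyclic order that visits the $kG$ targets in rotation, and give each block node the next $d$ nodes in this order.
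\end{itemize}
There are at most $n/16$ target nodes, and $qTr\le\min\{\zeta\Phi,n/16\}$ block nodes. So we have used at most $n/4$ nodes and $n/4$ edges that are not hidden. We add isolated nodes to reach $n$. Only the probabilities depend on $\theta$. The number $m'=qTrd$ of hidden edges satisfies
\begin{equation}\label{eq.hidden}
\min\Big\{\frac m4,\ \frac{\zeta\min\{1,\kappa\}\,n^2}{2048\,G}\Big\}\le m'\le\frac m2,
\end{equation}
because each floor loses a factor of at most $2$.

In this graph, influence essentially counts the planted blocks that are covered.

\begin{lemma}\label{lem.gadget}
\textup{(i)} Let $|S|\le k$. If $S$ has $k'$ nodes that are not candidates, and its candidates cover $X$ planted blocks, then $\sigma(S)\le(X/T+2\zeta)\Phi+k'F$.

\textup{(ii)} Let $x\ge0$ be supported on candidates, and write $x[b]=\sum_{A\ni b}x_A$. The target nodes contribute at least $(1-\zeta)\frac\Phi T\sum_{b\text{ planted}}\min\{1,x[b]\}$ to $\bar\sigma(x)$.
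\end{lemma}

\begin{proof}
(i) A planted block has $rdp=\kappa/D\le1$ live hidden edges in expectation. So it reaches at most $\kappa F/D=\Phi/T\le F$ target nodes in expectation, and other blocks reach none. The candidates in $S$ and all the block nodes together number at most $k+qTr\le2\zeta\Phi$. Each of the $k'$ other seeds reaches at most $F$ further nodes in expectation.

(ii) A target receives at most $m'/(kG)+1$ hidden edges. Their total probability is at most $q\kappa/G+p\le\zeta$. Hence an edge from a planted block $b$ is the only live hidden edge into its target with probability at least $(1-\zeta)p$. In that event, all $F$ nodes of the target are reachable from every candidate containing $b$. These events are disjoint for a fixed target. Summing over the $rd$ edges of each planted block gives the bound.
\end{proof}

Next we show that learning one coordinate of $\theta$ costs about $1/p$ samples, however they are chosen.

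\begin{lemma}\label{lem.simulate}
A sampling algorithm that takes at most $Q$ samples can be simulated by a procedure that accesses $\theta$ only by reading coordinates. The number $J$ of coordinates read satisfies
\[
\E J\le pQ=T\cdot\frac{\kappa qQ}{Dm'} .
\]
If $\theta$ is uniform, then at any time the unread coordinates are independent and uniform, given all that the procedure has seen.
\end{lemma}

\begin{proof}
To sample a hidden edge of block $(i,y)$, flip a fresh coin of bias $p$. On tails, answer $0$. On heads, read $\theta_i$, and answer $1$ exactly if $\theta_i=y$. For any other edge answer $1$. The answers have the correct distribution, and each sample causes a read with probability at most $p$. The coins are independent of $\theta$, which gives the last assertion.
\end{proof}

\subsection{The Fractional Optimum}

We take the candidates to be random sets that are slightly too small for $k$ of them to cover the blocks fractionally. By chance, a few candidates contain more planted blocks than usual, and a mixture of these does cover the planted blocks. An algorithm cannot find them without reading a constant fraction of $\theta$.

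\begin{proofof}{Theorem~\ref{thm.lb.lp}}
Throughout, $c_1$ is a sufficiently large constant. Set
\[
\zeta=\eps,\qquad\kappa=6,\qquad q=20000,\qquad\gamma=25\eps\le\tfrac12,\qquad D=\Big\lfloor\frac{\log\nu}{16\gamma^2}\Big\rfloor .
\]
Then $\eps^2qD\ge\log\nu$, $G=\Theta(1/\eps)$ and $r=\Theta(\eps^4\nu/\log\nu)$. The first two conditions of \eqref{eq.valid} hold, and \eqref{eq.hidden} gives $m'=\Omega(\min\{m,\eps^2n^2\})$. It suffices to rule out an algorithm that takes at most $Dm'/(20\kappa q^2)$ samples.

Let $\rho_1=\min\{\frac1k,\frac12\}$ and $\rho=(1-\gamma)\rho_1$. For every $k\ge1$,
\begin{equation}\label{eq.rho}
1-(1-\rho_1)^k=\alpha_kk\rho_1\qquad\text{and}\qquad k\rho_1(1-\rho_1)^{k-1}\ge1/e .
\end{equation}
Let $\theta$ be uniform. Independently, let $\cala$ consist of $L=k\lceil\sqrt\nu\,\rceil$ random sets, each containing each block independently with probability $\rho$. The sum in \eqref{eq.valid} has mean at most $L(1+qD)\le n/160$. So \eqref{eq.valid} fails with probability at most $\frac1{20}$, and in that case we do not run the algorithm.

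\medskip\noindent\emph{The fractional optimum is large.}
Fix $\theta$. For $A\in\cala$, let $\ell_A$ be the product, over the planted blocks $b$, of $\rho_1/\rho$ if $b\in A$ and $(1-\rho_1)/(1-\rho)$ if $b\notin A$. The factors are independent. Each has mean $1$ and second moment
\[
1+\frac{(\rho_1-\rho)^2}{\rho(1-\rho)}\le1+\frac{4\gamma^2}{k}.
\]
Thus $\E\ell_A=1$ and $\E\ell_A^2\le e^{4\gamma^2D}\le\nu^{1/4}$. For planted $b$ we likewise have $\E[\ell_A\one_{b\in A}]=\rho_1$ and $\E[\ell_A^2\one_{b\in A}]\le(\rho_1^2/\rho)\nu^{1/4}\le2\nu^{1/4}/k$.

Put $x_A=k\ell_A/L$ and $\lambda=x(V)/k$. Then $\lambda$ has mean $1$ and variance at most $\nu^{-1/4}$. For planted $b$, the value $x[b]$ has mean $k\rho_1$ and variance at most $2\nu^{-1/4}$. Therefore
\[
\eta=|\lambda-1|+\frac1T\sum_{b\text{ planted}}\big|x[b]-k\rho_1\big|
\]
has mean at most $3\nu^{-1/8}\le\eps/20$, and $\eta\le\eps$ except with probability $\frac1{20}$. The vector $x'=x/\max\{1,\lambda\}$ is feasible. Since $k\rho_1\le1$, it satisfies
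\[
\min\{1,x'[b]\}\ge k\rho_1-\big|x[b]-k\rho_1\big|-|\lambda-1| .
\]
When $\eta\le\eps$, Lemma~\ref{lem.gadget}(ii) gives $\LP\ge(k\rho_1-2\eps)\Phi$, and so
\begin{equation}\label{eq.need}
(\alpha_k-\eps)\LP\ge(\alpha_kk\rho_1-3\eps)\Phi .
\end{equation}

\medskip\noindent\emph{The output is small.}
Simulate the algorithm as in Lemma~\ref{lem.simulate}. Then $\E J\le T/(20q)$, so $J\le T/q$ except with probability $\frac1{20}$. There are at most $(eL/k)^k\le\nu^k$ collections $\cals$ of at most $k$ candidates. For each, let $Y_\cals$ be the union of its sets, and let
\[
\xi_i(\cals)=\one_{(i,\theta_i)\in Y_\cals}-\frac1q\,\big|\{y:(i,y)\in Y_\cals\}\big| .
\]
The number of planted blocks that $\cals$ covers is
\[
\frac{|Y_\cals|}q+\sum_{i\text{ read}}\xi_i(\cals)+\sum_{i\text{ unread}}\xi_i(\cals).
\]
We bound each of the three terms using Lemma~\ref{lem.azuma}.
\begin{enumerate}
\item For fixed $\cals$, the size $|Y_\cals|$ is binomial with $qT$ trials. The first term exceeds $(1-(1-\rho)^{|\cals|}+\eps)T$ with probability at most $e^{-2\eps^2qT}\le\nu^{-2k}$. We take a union bound over $\cals$.
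\item For fixed $\cala$ and $\cals$, the values $\xi_i(\cals)$ at the first $\lfloor T/q\rfloor$ distinct coordinates read, padded with zeros, are martingale differences. Their sum exceeds $\eps T$ with probability at most $e^{-2\eps^2qT}\le\nu^{-2k}$. Again we take a union bound over $\cals$.
\item Given $\cala$ and the whole simulation, the collection that is output is fixed, and the unread coordinates are uniform. For this collection, the third term exceeds $\eps T$ with probability at most $e^{-2\eps^2T}\le\nu^{-2/q}$.
\end{enumerate}
Each of these three failures has probability at most $\frac1{20}$. So with probability at least $\frac7{10}$, none of the six failures described in this proof occurs. In that case, if the output $S$ has $k'$ nodes that are not candidates, Lemma~\ref{lem.gadget}(i) gives
\[
\frac{\sigma(S)}\Phi\le1-(1-\rho)^{k-k'}+\frac{k'}{6k}+5\eps\le1-(1-\rho)^k+5\eps .
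\]
The second step holds because $\rho(1-\rho)^i\ge\frac1{2ek}>\frac1{6k}$ for $i<k$, by \eqref{eq.rho}. Also by \eqref{eq.rho},
\[
(1-\rho)^k-(1-\rho_1)^k\ge k\gamma\rho_1(1-\rho_1)^{k-1}\ge\gamma/e>9\eps .
\]
Hence $\sigma(S)<(\alpha_kk\rho_1-4\eps)\Phi$. Comparing with \eqref{eq.need}, we see that with probability at least $\frac7{10}$ the instance is valid and the algorithm fails on it. But on each valid instance it fails with probability at most $\frac12$, a contradiction.
\end{proofof}

\subsection{The Integral Optimum}

For Theorem~\ref{thm.lb.opt} we use a family in which $k$ candidates cover exactly the planted blocks. Part (b) also uses the following theorem of Feige \cite{Feige98}. For every fixed $\eps>0$, given a family $\calf$ of subsets of a set $U$ and an integer $k$, it is NP-hard to distinguish between two cases: some $k$ sets cover $U$, or every $k$ sets cover at most $(1-\frac1e+\eps)|U|$ elements.

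\begin{proofof}{Theorem~\ref{thm.lb.opt}}
In both parts, $\zeta=1/q$, $D=\lfloor\log\nu/(2\log q)\rfloor$, and $\theta$ is uniform. The sets are
\[
A_{i,y}=\{((i-1)D+s,\,y_s):s\in[D]\},\qquad i\in[k],\ y\in[q]^D .
\]
There are at most $k\sqrt\nu$ of them. For fixed $q$ and $\kappa$, the conditions \eqref{eq.valid} hold once $\nu$ is large. One set for each $i$ suffices to cover all planted blocks. By Lemma~\ref{lem.gadget}(ii), those $k$ candidates reach at least $(1-1/q)\Phi$ target nodes in expectation.

Suppose that an algorithm takes at most $Q_0=Dm'/(\kappa q^2)$ samples. In the simulation of Lemma~\ref{lem.simulate}, $\E J\le T/q$. The candidates in the output cover at most $T$ blocks, and a block in an unread coordinate is planted with conditional probability $1/q$. So the number $X$ of planted blocks that they cover has mean at most $2T/q$. By Markov's inequality, with probability at least $\frac23$,
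\begin{equation}\label{eq.few}
X/T+2\zeta\le8/q .
\end{equation}

(a) Take $\kappa=q=\lceil10/\beta\rceil+1$. Under \eqref{eq.few}, Lemma~\ref{lem.gadget}(i) gives
\[
\sigma(S)\le8\Phi/q+kF=9\Phi/q<\beta(1-1/q)\Phi\le\beta\cdot\OPT .
\]
So more than $Q_0$ samples are needed. By \eqref{eq.hidden}, $Q_0=\Omega_\beta(m\log\nu)$ for $m\le n^2$.

(b) Take $q=32$ and $\kappa=36\eps$. Let $(U,\calf,k)$ be a coverage instance. We may assume that $k\le|\calf|$ and that every element lies in some set. Put $n=m=\max\{|U|,|\calf|,n_0\}^{10}$, where $n_0$ is a large constant depending on $\eps$. Then $\nu\ge n^{9/10}$ and $m'\ge n/4$. Hence $Q_0\ge c_3(m+n)\eps^{-1}\log n$ for an absolute constant $c_3$.

We extend the construction. For each $u\in U$, add a cycle on $\lceil3kF/|U|\rceil$ nodes. The total size $\Psi$ of these cycles lies between $3kF$ and $4kF\le n/4$. For each $B\in\calf$, make one copy of every candidate $A_{i,y}$, and give it an additional edge into the cycle of each $u\in B$. All new edges have probability $1$. The candidates and their edges number $O(n^{4/5}\log n)$, so there is room for everything within $n$ nodes and $m$ edges. The proof of \eqref{eq.few} is unaffected.

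Suppose that an algorithm as in (b) exists. We choose $\theta$ and run it on this graph, answering its samples ourselves. Replace each candidate in its output $S$ by the corresponding set $B$. Replace each seed on the cycle of an element by a set containing that element. Let $z$ be the fraction of $U$ that these sets cover, and let $k'$ be the number of remaining seeds. Add $k'$ more sets greedily. This produces at most $k$ sets of $\calf$ in randomized polynomial time.

If some $k$ sets cover $U$, then $\OPT\ge\Psi+\frac{31}{32}\Phi$. With probability at least $\frac16$, the algorithm succeeds and \eqref{eq.few} holds. Counting the new cycles separately and applying Lemma~\ref{lem.gadget}(i) to the rest, we then get
\[
z\Psi+k'F+\tfrac14\Phi\ \ge\ \sigma(S)\ \ge\ (1-\tfrac1e-\eps)\Psi+\tfrac35\Phi .
\]
Since $\Phi\ge9\eps\Psi$ and $F\le\Psi/(3k)$, this implies $z+\frac{k'}{3k}\ge1-\frac1e+2\eps$. While at most two thirds of $U$ is covered, each greedy set covers a further fraction of at least $\frac1{3k}$. So the final sets cover a fraction of at least $\min\{\frac23,1-\frac1e+2\eps\}>1-\frac1e+\eps$. This can be checked, and it is impossible in the second case of Feige's theorem. Hence $\text{NP}=\text{RP}$.
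\end{proofof}

\begin{discussion}
Two questions remain open. First, for the guarantee $(1-\frac1e-\eps)\OPT$, Theorems~\ref{thm.main} and~\ref{thm.lb.opt}(b) leave a gap of a factor $1/\eps$. By Theorem~\ref{thm.lb.lp}, a sampling algorithm that improves on $\eps^{-2}$ would have to give up the comparison with $\LP$ that the greedy algorithm and LP rounding both provide. Second, our lower bounds do not apply to algorithms that compute with the numbers $p_e$. Such an algorithm can read its whole input in $O(m+n)$ queries, so no query argument can give a superlinear bound. Theorem~\ref{thm.trigger} gives linear expected time when $n+\sum_ep_e=O(\eps^2m/\log n)$, but we do not know whether linear time is possible in general.
\end{discussion}

\appendix

\section{Concentration Bounds}

We use the following standard forms of the Chernoff and Azuma--Hoeffding inequalities.

\begin{lemma}\label{lem.chernoff}
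Let $X$ be a sum of independent random variables in $[0,1]$, let $\mu\ge\E X$, and let $0<\lambda\le1$. Then
\begin{enumerate}
\item $\Pr[X\ge\E X+\lambda\mu]\le\exp(-\lambda^2\mu/3)$;
\item $\Pr[X\le(1-\lambda)\E X]\le\exp(-\lambda^2\,\E X/2)$;
\item $\Pr[X\ge y]\le(e\mu/y)^y$ for every $y>\mu$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.azuma}
Let $\xi_1,\dotsc,\xi_N$ be martingale differences such that each $\xi_i$, given the past, lies in an interval of length $1$. Then $\Pr[\sum_i\xi_i\ge y]\le\exp(-2y^2/N)$ for every $y>0$.
\end{lemma}

\end{document}
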